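\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\begin{center}
{\large\bf Sharp Concentration of the Spectra of Kernel Random Matrices\\ and Random Fourier Matrices.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}--- We study the $\ell^2$ distance between the spectrum of an $n\times n$ random Gram matrix and the spectrum of the corresponding integral operator. For a positive semi-definite kernel bounded by $R$, Bonami and Karoui proved that this distance is at most $R(1+\xi)/\sqrt n$ with probability at least $1-e^{-\xi^2}$. We replace $1+\xi$ by $\sqrt{1+\xi^2}$, for all $n$ and all $\xi$. Both coefficients under the square root are best possible. We also find the worst-case tail probability up to a constant factor.

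For the random Fourier matrix, whose rows and columns are both sampled, we replace their factor $\sqrt2(1+\xi)$ by $\min(\sqrt{2+2\xi^2},\,\xi+4)$. This is asymptotically optimal both as $\xi\to0$ and as $\xi\to\infty$, and it doubles the exponent in the tail.

Finally, we show that their quadratic mean estimates for these two distances are asymptotically attained by the Sinc kernel, which answers a question of theirs.

\section{Introduction.}

Let $P,Q$ be probability laws on $\R$ and let $1\le m\le n$. Draw independently $Y_1,\dots,Y_n$ from $P$ and $Z_1,\dots,Z_n$ from $Q$. Our subject is the pair of $n\times n$ matrices $A$ and $H_\kappa$ with entries
$$
A_{j,k}=\frac{\sqrt m}{n}\,e^{2i\pi mZ_jY_k},\qquad H_{j,k}=\frac1n\,\kappa(Y_j-Y_k),\qquad\text{where}\quad \kappa(x)=m\int e^{2i\pi mxz}\,dQ(z).
$$
Both $A^*A$ and $H_\kappa$ are discrete models of the integral operator $T_\kappa$ with kernel $\kappa(x-y)$ on $L^2(P)$. For a positive compact operator $B$, let $\lambda(B)=(\lambda_j(B))_{j\ge0}$ be the non-increasing sequence of its eigenvalues, padded with zeros. We consider the normalized errors
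\begin{gather*}
D_H=\frac{\sqrt n}{m}\|\lambda(H_\kappa)-\lambda(T_\kappa)\|_{\ell^2},\qquad
D_{A,H}=\frac{\sqrt n}{m}\|\lambda(A^*A)-\lambda(H_\kappa)\|_{\ell^2},\\
D_A=\frac{\sqrt n}{m}\|\lambda(A^*A)-\lambda(T_\kappa)\|_{\ell^2}.
\end{gather*}
Bonami and Karoui \cite[Theorems 1--4]{BK} proved that
\begin{equation}\label{oldmean}
\E D_H^2\le1,\qquad \E D_{A,H}^2\le 1,\qquad \E D_A^2\le2,
\end{equation}
and that each of the inequalities
\begin{equation}\label{old}
D_H\le1+\xi,\qquad D_{A,H}\le1+\xi,\qquad D_A\le\sqrt2\,(1+\xi)
\end{equation}
holds with probability at least $1-e^{-\xi^2}$. They extended the bounds on $D_H$ to general bounded kernels, and left open whether these results are optimal. Their work follows that of Koltchinskii and Gin\'e \cite{KG} and improves the constants of Rosasco, Belkin and De Vito \cite{RBD}. As far as we know, \eqref{old} is still the best estimate that holds uniformly in the kernel and the laws.

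We prove that, with the same probability and with no further assumption,
\begin{equation}\label{new}
D_H\le\sqrt{1+\xi^2},\qquad D_{A,H}\le\sqrt{1+\xi^2},\qquad D_A\le\min\Big(\sqrt{2+2\xi^2},\ \xi+4\Big).
\end{equation}
The first bound again extends to general kernels. It comes from the more precise tail estimate
\begin{equation}\label{newtail}
\bP(D_H\ge x)\le\min\Big(e,\frac{7.1}{x}\Big)\,e^{-x^2},\qquad x>0,
\end{equation}
whereas \eqref{old} gives $e^{2x-1}e^{-x^2}$ for $x\ge1$.

The first two bounds of \eqref{new} are optimal, in the sense that a bound $\sqrt{a+b\xi^2}$ can hold only if $a\ge1$ and $b\ge1$. The order $e^{-x^2}/x$ in \eqref{newtail} is exact. In the third bound, neither the value $\sqrt2$ at $\xi=0$ nor the slope $1$ at infinity can be lowered. So, although $A$ depends on $2n$ random variables and $H_\kappa$ on only $n$, the worst-case tails of $D_A$ and $D_H$ have the same exponent. For intermediate $\xi$ we do not claim that the third bound is optimal. The natural candidate is $\sqrt{2+\xi^2}$, which we can neither prove nor disprove.

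When $P$ and $Q$ are uniform on $(-1/2,1/2)$, the operator $T_\kappa$ is the Sinc-kernel operator. This is the case used in \cite{BK} for wireless networks. We show that then
$$
\E D_H^2\to1,\qquad \E D_A^2\to2\qquad\text{as } m\to\infty\text{ with }\log n=o(m),
$$
so the corresponding constants in \eqref{oldmean} cannot be lowered even for this kernel.

Section 2 contains the proofs of \eqref{new} and \eqref{newtail}, followed by a comparison with the literature. Section 3 deals with optimality and with the Sinc kernel. Section 4 gives some numerical values.

For operators, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the Hilbert--Schmidt norm and scalar product. A subscript $Z$, as in $\E_Z$, means that $Y=(Y_1,\dots,Y_n)$ is fixed. The letter $G$ denotes a centred Gaussian variable of variance $1/2$, so that $\bP(|G|\ge x)=\erfc(x)$.

\section{Comparison of the spectra of the random matrices and of the integral operator.}

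We first bound the three errors by norms of sums of centred rank one projections. A variance estimate then handles small deviations, and a comparison with $G$ handles large ones. The bound $D_A\le\xi+4$ needs a separate argument, which comes last.

\subsection{Sums of random projections.}

We pass to covariance operators, as in \cite{BBZ,RBD}. Let $\Pi_j$ be the orthogonal projection on the unit vector $u_j=e^{2i\pi mY_j\,\cdot}$ of $L^2(Q)$, and put
$$
C=\E\,\Pi_1,\qquad X_j=\Pi_j-C,\qquad S=\sum_{j=1}^nX_j,\qquad \widehat C=\frac1n\sum_{j=1}^n\Pi_j=C+\frac Sn .
$$
If $\mathcal F:L^2(P)\to L^2(Q)$ has kernel $e^{2i\pi mzy}$, then $\mathcal F\mathcal F^*=C$, while $m\mathcal F^*\mathcal F$ is the complex conjugate of $T_\kappa$. Hence $\lambda(T_\kappa)=m\lambda(C)$. In the same way, the map $V:\mathbb C^n\to L^2(Q)$ given by $Ve_k=u_k/\sqrt n$ satisfies $VV^*=\widehat C$ and $mV^*V=\overline{H_\kappa}$. Hence $\lambda(H_\kappa)=m\lambda(\widehat C)$.

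We can place $A^*A$ in the same space. We have $A^*A=\frac mn\sum_\ell\omega_\ell\omega_\ell^*$, where $\omega_\ell=n^{-1/2}(e^{-2i\pi mZ_\ell Y_k})_k$ is a unit vector and $\E_Z(\omega_\ell\omega_\ell^*)=V^*V$. In particular $\omega_\ell$ is almost surely orthogonal to $\ker V$. Let $V=U|V|$ be the polar decomposition and let $\Pi'_\ell$ be the projection on the unit vector $U\omega_\ell$. Given $Y$, the $\Pi'_\ell$ are i.i.d.\ with mean $\widehat C$. With
$$
X'_\ell=\Pi'_\ell-\widehat C,\qquad S'=\sum_{\ell=1}^nX'_\ell,
$$
we get $\lambda(A^*A)=m\lambda\big(C+(S+S')/n\big)$.

The Hoffman--Wielandt inequality \cite{BE} states that $\|\lambda(B)-\lambda(B')\|_{\ell^2}\le\|B-B'\|$ for positive Hilbert--Schmidt operators. Therefore
\begin{equation}\label{reduction}
D_H\le\frac{\|S\|}{\sqrt n},\qquad D_{A,H}\le\frac{\|S'\|}{\sqrt n},\qquad D_A\le\frac{\|S+S'\|}{\sqrt n}.
\end{equation}
All our estimates on $S$ in this section hold for arbitrary i.i.d.\ rank one projections of a separable Hilbert space. So they also apply to $S'$ when $Y$ is fixed.

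\subsection{Variance estimates.}

Put $\delta=\|C\|^2$, $\hat\delta=\|\widehat C\|^2$ and $\eta=1/n$, and let
$$
\delta'=\E\hat\delta=\delta+\eta(1-\delta),\qquad \bar\delta=\frac{\delta+\delta'}2 .
$$
The next lemma shows that the normalized squared norms fluctuate little when their means are close to the maximal value $1$.

\begin{lem}\label{variance}
Let $W=\|S\|^2/n$ and $W'=\|S+S'\|^2/(2n)$. Then
$$
\E W=1-\delta,\quad \Var W\le2\delta(1-\delta),\qquad \E W'=1-\bar\delta,\quad\Var W'\le2\bar\delta(1-\bar\delta).
$$
\end{lem}

\begin{proof}
Write $v=\delta(1-\delta)$, and define $v'$ and $\bar v$ from $\delta'$ and $\bar\delta$ in the same way. Put $g_0=\E\langle C,X_1\rangle^2$ and $\sigma=\E\langle X_1,X_2\rangle^2$. The variable
$$
\langle\Pi_1,\Pi_2\rangle=\delta+\langle C,X_1\rangle+\langle C,X_2\rangle+\langle X_1,X_2\rangle
$$
lies in $[0,1]$, and its last three terms are centred and uncorrelated. Hence $2g_0+\sigma\le v$. Since $\|\Pi_j\|=1$,
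\begin{equation}\label{expand}
\|S\|^2=n(1-\delta)-2\langle C,S\rangle+\sum_{j\ne k}\langle X_j,X_k\rangle .
\end{equation}
So $\E W=1-\delta$ and $\Var W=4\eta g_0+2(1-\eta)\sigma\le2v$.

For $W'$ we also need $g=\Tr(C^3)-\delta^2=\E|(C-\delta)u_1|^2$. The Cauchy--Schwarz inequality gives $g_0\le g$. Since $2\Tr(C^3)\le\Tr(C^2)+\Tr(C^4)\le\delta+\delta^2$, we have $g\le v/2$. Applying \eqref{expand} to $S'$ gives
$$
\|S+S'\|^2=\|S\|^2+n(1-\hat\delta)+2\langle B,S'\rangle+\sum_{k\ne\ell}\langle X'_k,X'_\ell\rangle,\qquad B=(1-\eta)S-C,
$$
and the value of $\E W'$ follows. The conditional mean is
$$
\E_Z\|S+S'\|^2=\text{const}-2(2-\eta)\langle C,S\rangle+(1-\eta)\sum_{j\ne k}\langle X_j,X_k\rangle,
$$
whose variance is at most $4n(2-\eta)^2g+2n^2(1-\eta)^3v$. For any real $c$, the conditional variance is at most
$$
4n\Tr\big((B-c)^2\widehat C\big)+2n^2\hat\delta(1-\hat\delta).
$$
Choose $c=1-\eta-(2-\eta)\delta$. Then $(B-c)u_1=(1-\eta)\sum_{j\ge2}X_ju_1-(2-\eta)(C-\delta)u_1$. By symmetry, and because $\E X_j^2=C-C^2$,
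$$
\E\Tr\big((B-c)^2\widehat C\big)=\E|(B-c)u_1|^2=n(1-\eta)^3(v-g)+(2-\eta)^2g .
$$
Concavity gives $\E\,\hat\delta(1-\hat\delta)\le v'$. Adding up,
$$
4\Var W'\le\big[(1-\eta)^3(6v-4g)+8\eta(2-\eta)^2g\big]+2v'.
$$
The bracket is affine in $g\in[0,v/2]$, with values $6(1-\eta)^3v$ and $4(1+\eta-\eta^2)v$ at the endpoints. Both are at most $(6-2\eta)v$, the second because $(1-\eta)(1-2\eta)\ge0$ for $\eta=1/n$. Finally, $v+v'\le2\bar v$ by concavity, and $(1-\eta/2)v=\delta(1-\bar\delta)\le\bar v$. Thus
$$
4\Var W'\le4(1-\eta/2)v+2(v+v')\le8\bar v.\qedhere
$$
\end{proof}

\subsection{Concentration inequalities.}

We compare $\|S\|$ with $|G|$ through truncated powers, a method that goes back to Eaton \cite{Eaton} and that Pinelis \cite{Pin06} developed for real martingales. Adding one projection will reduce to the following statement about a law on three points.

\begin{lem}\label{three}
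Let $(e_1,e_2,e_3)$ be the canonical basis of $\R^3$, and let $J=e_i$ with probability $p_i$. Put $\bar p=(p_1,p_2,0)$. Let $w=(w_1,w_2,0)$ with $w_1\ge0$, and put $L=|w+J|$ and $\rho=|w+\bar p|^2$. Then
\begin{equation}\label{four}
\E L^4\le\rho^2+3\rho+\tfrac32 .
\end{equation}
Moreover, let $f(r)=(r-t)_+^6$ with $t\ge0$, and let $h(r)=f'(r)/r$, $h(0)=0$. Then
\begin{equation}\label{six}
\E\big(h(L)\,\langle w+J,J-\bar p\rangle\big)\le\tfrac12\,\E f''(L).
\end{equation}
\end{lem}

\begin{proof}
Put $q=|\bar p|^2$ and $\gamma=\langle w,\bar p\rangle$. Since $L^2=|w|^2+1+2\langle w,J\rangle$, we have $\E L^2=\rho+1-q$ and $\Var(L^2)=4(p_1w_1^2+p_2w_2^2)-4\gamma^2$. Expanding both sides shows that
$$
(1+2q)|w|^2-2\gamma^2-\Var(L^2)=(1-2p_1)^2w_1^2+(1-2p_2)^2w_2^2+2(p_2w_1+p_1w_2)^2 .
$$
Substitute $|w|^2=\rho-2\gamma-q$ and maximize over $\gamma$. This gives $\Var(L^2)\le(1+2q)(\rho+\frac12)$. Hence $\E L^4\le\rho^2+3\rho+\frac32-q+q^2$, which proves \eqref{four}.

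We turn to \eqref{six}. Put $r_i=|w+e_i|$, $h_i=h(r_i)$, $a_i=\sqrt{f''(r_i)}$ and $d_{ij}=|r_i-r_j|\le\sqrt2$. We have
$$
\langle w+J,J-\bar p\rangle=\tfrac12(L^2-\E L^2)+1-\langle J,\bar p\rangle .
$$
Using $p_1+p_2+p_3=1$, we see that \eqref{six} is equivalent to $\Delta\ge0$, where
\begin{align*}
\Delta&=p_1^2a_1^2+p_2^2a_2^2+p_3^2(a_3^2-2h_3)+\sum_{i<j}p_ip_jb_{ij},\\
b_{ij}&=a_i^2+a_j^2-2(h_i+h_j)-(r_i^2-r_j^2)(h_i-h_j)\\
&=a_i^2+a_j^2-(2-d_{ij}^2)(h_i+h_j)-2(r_i-r_j)\big(f'(r_i)-f'(r_j)\big).
\end{align*}
Since $t\ge0$, we have $h_i\le a_i^2/5$. The identity
$$
5(x^2+y^2)^2-4(x^4+x^3y+x^2y^2+xy^3+y^4)=(x-y)^4,
$$
with $x=(r_i-t)_+$ and $y=(r_j-t)_+$, gives $(r_i-r_j)(f'(r_i)-f'(r_j))\le\frac14d_{ij}^2(a_i+a_j)^2$. Therefore
\begin{equation}\label{bij}
b_{ij}\ \ge\ \tfrac3{10}(2-d_{ij}^2)(a_i^2+a_j^2)-d_{ij}^2a_ia_j\ \ge\ \tfrac25(3-4d_{ij}^2)\,a_ia_j .
\end{equation}
In particular $b_{12}\ge-2a_1a_2$. Also $a_3^2-2h_3\ge\frac35a_3^2$. So it suffices to find $\theta\in[-\frac35,\frac35]$ such that
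\begin{equation}\label{theta}
b_{23}\ge2\theta a_2a_3,\qquad b_{13}\ge-2\theta a_1a_3,
\end{equation}
because then $\Delta\ge(p_2a_2-p_1a_1+\theta p_3a_3)^2$. By \eqref{bij}, the value $\theta=(3-4d_{23}^2)/5$ works whenever $d_{13}^2+d_{23}^2\le3/2$.

Note that $r_3^2=|w|^2+1$ and $r_i^2-r_3^2=2w_i$. So $d_{i3}\le w_i/r_3\le1$ when $w_i\ge0$. There are three cases.
\begin{enumerate}
\item {\sl $w_2\ge0$.} Then $d_{13}^2+d_{23}^2\le|w|^2/r_3^2\le1$.

\item {\sl $w_2<0$ and $d_{23}\le6/5$.} Here $r_2<r_3\le r_1$, so $d_{13}+d_{23}=d_{12}\le\sqrt2$. Both terms are at most $6/5$, hence $d_{13}^2+d_{23}^2\le(6/5)^2+(\sqrt2-6/5)^2<3/2$.

\item {\sl $w_2<0$ and $d:=d_{23}>6/5$.} We take $\theta=-1/2$. Now $d_{13}\le\sqrt2-d<1/4$, so \eqref{bij} gives $b_{13}\ge a_1a_3$. Next, $r_2\ge|w_2+1|$ gives
$$d^2+2dr_2=2|w_2|\le2+2r_2,$$
that is, $2-d^2\ge2(d-1)r_2$. Since $(r-t)_+/r$ is non-decreasing, $a_2r_3^2\le a_3r_2^2$. Together with $r_3^2=(r_2+d)^2\ge4dr_2$, this yields $r_2a_3\ge4da_2$ (both sides vanish if $r_2=0$). The first inequality of \eqref{bij} then gives
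$$
b_{23}\ge\big(\tfrac{12}5d(d-1)-d^2\big)a_2a_3=\tfrac15(7d-5)(d-1)\,a_2a_3-a_2a_3\ge-a_2a_3 .
$$
\end{enumerate}
So \eqref{theta} can be satisfied in every case.
\end{proof}

\begin{prop}\label{gauss}
Let $\Pi_1,\dots,\Pi_N$ be random rank one projections, adapted to a filtration $(\mathcal G_k)$, and let $S_k=\sum_{j\le k}\big(\Pi_j-\E(\Pi_j\,|\,\mathcal G_{j-1})\big)$. Then, for $k\le N$ and $t\ge0$,
\begin{equation}\label{comparison}
\E\|S_k\|^4\le\tfrac32k^2,\qquad \E\big(\|S_k\|-t\big)_+^6\le2\,\E\big(\sqrt k\,|G|-t\big)_+^6 .
\end{equation}
\end{prop}

\begin{proof}
The increments are orthogonal, so $\E\|S_k\|^2\le k$. We prove \eqref{comparison} by induction, the case $k=0$ being trivial.

Condition on $\mathcal G_k$ and write
$$S_k-\E(\Pi_{k+1}\,|\,\mathcal G_k)=\alpha B_+-\beta B_-,$$
where $\alpha B_+$ and $\beta B_-$ are the positive and negative parts, and $\alpha,\beta$ are their norms. We take $B_+=0$ if $\alpha=0$, and likewise for $B_-$. The numbers $\chi_\pm=\langle B_\pm,\Pi_{k+1}\rangle$ are non-negative. Their sum is at most $1$, because $B_++B_-\le I$. Let $p_1,p_2$ be their conditional means, let $p_3=1-p_1-p_2$, and take $J$ and $\bar p$ as in Lemma \ref{three}. Put
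$$
z=(\alpha+p_1,\,p_2-\beta,\,0),\qquad L_s=|z+s(J-\bar p)|,\qquad0\le s\le1 .
$$
The first two coordinates of $z$ are $\langle S_k,B_\pm\rangle$, so $L_0\le\|S_k\|$ by Bessel's inequality. On the other hand,
$$
\|S_{k+1}\|^2=\alpha^2+\beta^2+1+2\alpha\chi_+-2\beta\chi_-
$$
is the average of the three values of $L_1^2$ with weights $\chi_+$, $\chi_-$ and $1-\chi_+-\chi_-$. Hence $\E\,\varphi(\|S_{k+1}\|^2)\le\E\,\varphi(L_1^2)$ for every convex $\varphi$. Both $r^4$ and $(r-t)_+^6$ are convex functions of $r^2$. So it is enough to prove the bounds of rank $k+1$ with $L_1$ in place of $\|S_{k+1}\|$.

For $0<s\le1$ we have $L_s=s|w+J|$, where $w=z/s-\bar p$ satisfies $w_1\ge0$. From now on expectations are unconditional. Inequality \eqref{four} gives
\begin{equation}\label{fourth}
\E L_s^4\le\E\|S_k\|^4+3s^2\,\E\|S_k\|^2+\tfrac32s^4\le\tfrac32(k+s^2)^2,
\end{equation}
which contains the first bound. Inequality \eqref{six}, with $t/s$ in place of $t$, gives $\frac d{ds}\E f(L_s)\le\frac s2\,\E f''(L_s)$. For $0\le\tau\le1$ and $t\ge0$, put
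$$
\Phi(\tau,t)=\E\big(L_{\sqrt\tau}-t\big)_+^6,\qquad\Psi(\tau,t)=2\,\E\big(\sqrt{k+\tau}\,|G|-t\big)_+^6 .
$$
We have just shown that $\partial_\tau\Phi\le\frac14\partial_t^2\Phi$ for $\tau>0$, while $\partial_\tau\Psi=\frac14\partial_t^2\Psi$.

It remains to compare $\Phi$ and $\Psi$ on the boundary. At $\tau=0$ we have $\Phi\le\Psi$ by the induction hypothesis. For large $t$ we have $\Phi=0$, because $L_s$ is bounded. At $t=0$ we have $\Psi(\tau,0)=\frac{15}4(k+\tau)^3$, and \eqref{fourth} gives
$$
\partial_\tau\Phi(\tau,0)\le\tfrac{15}2\,\E L_{\sqrt\tau}^4\le\tfrac{45}4(k+\tau)^2=\partial_\tau\Psi(\tau,0).
$$
So $\Phi\le\Psi$ there as well. By the maximum principle for the heat equation, $\Phi(1,t)\le\Psi(1,t)$ for all $t\ge0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $D$ be one of $D_H$, $D_{A,H}$ and $D_A/\sqrt2$. For every $x>0$,
\begin{equation}\label{tail}
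\bP(D\ge x)\le\min\Big(e,\frac{7.1}x\Big)e^{-x^2}.
\end{equation}
In particular, for every $\xi>0$, each of the inequalities
$$
D_H\le\sqrt{1+\xi^2},\qquad D_{A,H}\le\sqrt{1+\xi^2},\qquad D_A\le\sqrt{2+2\xi^2}
$$
holds with probability at least $1-e^{-\xi^2}$. For $D_{A,H}$, these statements hold conditionally on $Y$.
\end{thm}

\begin{proof}
By \eqref{reduction}, it suffices to prove \eqref{tail} for $D=\sqrt W$ and $D=\sqrt{W'}$. The minimum equals $e$ for $x\le2$, and there is nothing to prove for $x\le1$.

Let $1<x\le2$ and write $x^2=1+\varepsilon$. We have
$$
(x^2-\E W)^2=\big((1+\varepsilon)\delta+\varepsilon(1-\delta)\big)^2\ge4\varepsilon(1+\varepsilon)\,\delta(1-\delta)\ge2\varepsilon(1+\varepsilon)\Var W
$$
by Lemma \ref{variance}. Cantelli's inequality gives
$$
\bP(W\ge x^2)\le\frac1{1+2\varepsilon(1+\varepsilon)}\le e^{-\varepsilon}.
$$
The last step holds on $(0,3]$, because $(e^\varepsilon-1)/\varepsilon$ is convex and lies below $2+2\varepsilon$ at both endpoints. The same argument applies to $W'$, with $\bar\delta$ in place of $\delta$.

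Let $x\ge2$. Proposition \ref{gauss} applies to $S$ with $N=n$, and to $S+S'$ with $N=2n$. With $t=x-3/x$, Markov's inequality gives
$$
\bP(D\ge x)\le\frac{2\,\E(|G|-t)_+^6}{(x-t)^6}=I(x)\,e^{-x^2},\qquad I(x)=\frac4{\sqrt\pi}\int_\R\psi(xz)\,e^{-z^2}dz,
$$
where $\psi(z)=(1+z/3)_+^6\,e^{-2z}$. Dropping the factor $e^{-z^2}$, we get
$$
xI(x)\le\frac4{\sqrt\pi}\cdot\frac{3\cdot6!\,e^6}{6^7}<7.1 .
$$
The function $\psi$ is non-decreasing on $(-\infty,0]$ and decreasing on $[0,\infty)$. So $I$ is decreasing, and it remains to check that $I(2)\le e$. Integration by parts shows that $i_k=\E(|G|-\frac12)_+^k$ satisfies $2i_k=(k-1)i_{k-2}-i_{k-1}$, with $i_0=\erfc(\frac12)$ and $i_1=e^{-1/4}/\sqrt\pi-i_0/2$. Hence
$$
i_6=\frac{331}{64}\erfc\Big(\frac12\Big)-\frac{161}{32}\,\frac{e^{-1/4}}{\sqrt\pi}=0.2692\ldots,
$$
and $I(2)=2(2/3)^6e^4\,i_6<2.6<e$.
\end{proof}

The proof for $H_\kappa$ does not depend on the kernel being stationary.

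\begin{thm}\label{general}
Let $\kappa$ be a continuous Hermitian positive semi-definite kernel on a separable metric space, with $R=\sup_y\kappa(y,y)<\infty$. Let $Y_1,\dots,Y_n$ be i.i.d.\ with law $P$, let $H_\kappa=\frac1n[\kappa(Y_j,Y_k)]$, and let $T_\kappa$ be the operator with kernel $\kappa$ on $L^2(P)$. Then \eqref{tail} holds for $D=\frac{\sqrt n}R\|\lambda(H_\kappa)-\lambda(T_\kappa)\|_{\ell^2}$. In particular, with probability at least $1-e^{-\xi^2}$,
$$
\|\lambda(H_\kappa)-\lambda(T_\kappa)\|_{\ell^2}\le R\sqrt{\frac{1+\xi^2}n}.
$$
\end{thm}

\begin{proof}
Let $\mathcal H$ be the reproducing kernel Hilbert space of $\kappa$, and let $\phi(y)=\kappa(\cdot,y)/\sqrt R$, so that $|\phi(y)|\le1$. Define $C$, $\widehat C$ and $S$ from the unit vectors
$$u_j=\phi(Y_j)\oplus\sqrt{1-|\phi(Y_j)|^2}\in\mathcal H\oplus\mathbb C.$$
The compressions of $C$ and $\widehat C$ to $\mathcal H$ have spectra $\lambda(T_\kappa)/R$ and $\lambda(H_\kappa)/R$. Compression does not increase the Hilbert--Schmidt norm, so $D\le\|S\|/\sqrt n$, and the preceding proof applies.
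\end{proof}

\subsection{The exponent for the random Fourier matrix.}

Theorem \ref{main} allows the rows and the columns of $A$ to push the spectrum in the same direction, each as strongly as possible. The next lemma rules this out, using the fact that all entries of $A$ have the same modulus.

For laws $P',Q'$ on $\R$, let $\Lambda(P',Q')$ be the non-increasing sequence of squared singular values of the operator $L^2(P')\to L^2(Q')$ with kernel $e^{2i\pi mzy}$. This sequence has sum $1$. If $\widehat P,\widehat Q$ are the empirical laws of the two samples, then
$$\lambda(T_\kappa)=m\Lambda(P,Q),\qquad \lambda(A^*A)=m\Lambda(\widehat P,\widehat Q).$$
We write $K(\cdot\,|\,\cdot)$ for relative entropy.

\begin{lem}\label{entropy}
With $\Lambda=\Lambda(P,Q)$ and $\Lambda'=\Lambda(P',Q')$, we have
$$
\|\Lambda'-\Lambda\|_{\ell^2}^2\le K(\Lambda'\,|\,\Lambda)\le K(P'\,|\,P)+K(Q'\,|\,Q).
$$
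\end{lem}

\begin{proof}
The sequence $\Lambda'-\Lambda$ has sum zero, so $\|\Lambda'-\Lambda\|_{\ell^2}^2\le\frac12\|\Lambda'-\Lambda\|_{\ell^1}^2$. The first inequality then follows from Pinsker's inequality.

For the second, we may assume that the right-hand side is finite. Take the images of the four laws under finite-valued maps that tend pointwise to the identity. The relative entropies on the right do not increase, the kernels converge in $L^2$, and $K$ is lower semi-continuous. So we may assume that $P$ and $Q$ have finitely many atoms, of masses $p_j$ and $q_i$. By continuity we may also assume that the corresponding masses $p'_j,q'_i$ are positive.

Let $F$ be the matrix with entries $\sqrt{q'_ip'_j}\,e^{2i\pi mz_iy_j}$, where $y_j,z_i$ are the atoms, and put
$$
F_t=e^{tE_2}Fe^{tE_1},\qquad E_1=\tfrac12\,\mathrm{diag}\Big(\log\frac{p_j}{p'_j}\Big),\qquad E_2=\tfrac12\,\mathrm{diag}\Big(\log\frac{q_i}{q'_i}\Big).
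$$
The squared singular values of $F_0$ and $F_1$ are $\Lambda'$ and $\Lambda$. Choose singular vectors with $Fv_a=\sqrt{\Lambda'_a}\,v'_a$, and let $k\le\operatorname{rank}F$.

The norm of the exterior power $\wedge^kF_t$ depends only on $\operatorname{Re}t$. By the three lines theorem, its logarithm is convex on $\R$. (This is the convexity used by Kempf and Ness \cite{KN}.) This logarithm is at least $\log|\det(\langle F_tv_a,v'_b\rangle)_{a,b<k}|$, with equality at $t=0$. So it lies above the tangent at $0$ of the latter function. At $t=1$ this reads
$$
\frac12\sum_{a<k}\log\frac{\Lambda_a}{\Lambda'_a}\ge\sum_{a<k}\big(\langle E_1v_a,v_a\rangle+\langle E_2v'_a,v'_a\rangle\big).
$$
Multiplying by $\Lambda'_{k-1}-\Lambda'_k\ge0$ and summing over $k$, we obtain
$$
-\tfrac12K(\Lambda'\,|\,\Lambda)\ge\Tr(E_1F^*F)+\Tr(E_2FF^*).
$$
The diagonals of $F^*F$ and $FF^*$ are $(p'_j)$ and $(q'_i)$. So the right-hand side equals $-\frac12K(P'\,|\,P)-\frac12K(Q'\,|\,Q)$.
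\end{proof}

\begin{thm}\label{exponent}
For every $\xi>0$, with probability at least $1-e^{-\xi^2}$,
$$
D_A\le\xi+2+2\min\Big(1,\frac\xi{\sqrt n}\Big)\le\xi+4 .
$$
\end{thm}

\begin{proof}
Two non-increasing probability sequences satisfy $\|\Lambda'-\Lambda\|_{\ell^2}^2\le\Lambda_0+\Lambda'_0-2\Lambda_0\Lambda'_0\le1$. So $D_A\le\sqrt n$, and we may assume $\xi\le\sqrt n$.

We use Marton's conditioning argument \cite{Marton}. Suppose that the event $D_A>\xi+2+2\xi/\sqrt n$ has probability larger than $e^{-\xi^2}$. Let $\nu$ be the law of $(Y,Z)$ conditioned on this event, so that $K(\nu\,|\,P^{\otimes n}\otimes Q^{\otimes n})\le\xi^2$. In the rest of the proof, all expectations and conditional laws refer to $\nu$.

Let $P_j$ be the law of $Y_j$ given $Y_1,\dots,Y_{j-1}$. Let $Q_j$ be the law of $Z_j$ given $Y,Z_1,\dots,Z_{j-1}$. Put $\bar P=\frac1n\sum P_j$ and $\bar Q=\frac1n\sum Q_j$. The chain rule and the convexity of $K$ give
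\begin{equation}\label{budget}
\E K(\bar P\,|\,P)+\E K(\bar Q\,|\,Q)\le\xi^2/n .
\end{equation}
Let $\Delta_1,\Delta_2,\Delta_3$ be the $\ell^2$ distances between consecutive terms of
$$
\Lambda(\widehat P,\widehat Q),\qquad\Lambda(\widehat P,\bar Q),\qquad\Lambda(\bar P,\bar Q),\qquad\Lambda(P,Q).
$$
Lemma \ref{entropy} and \eqref{budget} give $\E\Delta_3\le\xi/\sqrt n$. By the Hoffman--Wielandt inequality in $L^2(\widehat P)$,
$$
\Delta_1^2\le\iint\Big|\int e^{2i\pi mz(y-y')}\,d(\widehat Q-\bar Q)(z)\Big|^2d\widehat P(y)\,d\widehat P(y').
$$
Given $Y$, the inner integral is an average of $n$ martingale differences of variance at most $1$. Hence $\E\Delta_1\le1/\sqrt n$.

This argument does not apply directly to $\Delta_2$, because $\bar Q$ depends on $Y$. Given $(Y,Z)$, draw $\zeta,\zeta'$ independently from $\bar Q$, and put $\varphi(y)=e^{2i\pi my(\zeta-\zeta')}$. The Hoffman--Wielandt inequality in $L^2(\bar Q)$ gives $\E\Delta_2^2\le\E|\int\varphi\,d(\widehat P-\bar P)|^2$. Let $P'_j$ be the law of $Y_j$ given $\zeta,\zeta',Y_1,\dots,Y_{j-1}$, and write
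$$
\int\varphi\,d(\widehat P-\bar P)=\frac1n\sum_j\Big(\varphi(Y_j)-\int\varphi\,dP'_j\Big)+\frac1n\sum_j\int\varphi\,d(P'_j-P_j).
$$
The first term is again an average of martingale differences, with second moment at most $1/n$. By Pinsker's inequality, the second term has second moment at most $\frac2n\sum_j\E K(P'_j\,|\,P_j)$. The last sum is the mutual information of $Y$ and $(\zeta,\zeta')$. It is therefore at most $\E K(\bar Q^{\otimes2}\,|\,Q^{\otimes2})\le2\xi^2/n$. Hence $\E\Delta_2\le1/\sqrt n+2\xi/n$.

Altogether $\E D_A\le\xi+2+2\xi/\sqrt n$, which contradicts the definition of $\nu$.
\end{proof}

Theorems \ref{main} and \ref{exponent} together give \eqref{new}.

We close this section by relating these theorems to earlier work. The proof of \eqref{old} in \cite{BK} applies McDiarmid's inequality around the mean. It adds the worst mean to the worst fluctuation, although the next section shows that these occur for different laws. The bound of \cite{RBD}, namely $D_H\le2\sqrt2\,\xi$ with probability $1-2e^{-\xi^2}$, rests on Pinelis's inequality for Hilbert space martingales \cite{Pin94}. Gaussian tail comparisons for vector martingales with increments of bounded norm have recently been obtained by Ju\v skevi\v cius and \v Sileikis \cite{JS}. Since $\|X_j\|$ can be close to $\sqrt2$, an inequality that uses only this norm gives at best the exponent $x^2/4$, where \eqref{tail} has $x^2$. Finally, relative bounds such as those of \cite{Araya,SW} make assumptions on the eigenvalues and eigenfunctions of $T_\kappa$, and they can be better than ours for particular kernels.

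\section{Optimality and the Sinc kernel.}

\subsection{The discrete Fourier matrix.}

All the extremal cases are found in one family of laws.

\begin{prop}\label{optimal}
Let $P$ be uniform on $\{j/d:0\le j<d\}$ and let $Q$ be uniform on $\{k/m:0\le k<d\}$.
\begin{enumerate}
\item If $d,n\to\infty$, then $D_H\to1$ and $D_A\to\sqrt2$ in probability.
\item If $d=2$ and $n\to\infty$, then $\bP(D_H\ge x)\to\erfc(x)$ and $\bP(D_A\ge x)\to e^{-x^2}$.
\end{enumerate}
If the sample $Y$ takes each of its $d$ values equally often, the conditional law of $D_{A,H}$ is the law of $D_H$.
\end{prop}

\begin{proof}
The $d$ possible vectors $u_j$ form an orthonormal basis of $L^2(Q)$. So $C=I/d$, and the eigenvalues of $\widehat C$ are the empirical frequencies of $Y$. Since $C$ is scalar, $D_H^2=W$ and $D_A^2=2W'$. The first assertion follows from Lemma \ref{variance}, with $\delta=1/d$.

For $d=2$, write the frequencies of the two samples as $\frac12\pm\varepsilon_1$ and $\frac12\pm\varepsilon_2$, and the two leading eigenvalues of $A^*A/m$ as $\frac12\pm\varepsilon$. Computing a $2\times2$ determinant gives $\frac14-\varepsilon^2=4(\frac14-\varepsilon_1^2)(\frac14-\varepsilon_2^2)$. Hence
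$$
D_H^2=2n\varepsilon_1^2,\qquad D_A^2=2n(\varepsilon_1^2+\varepsilon_2^2-4\varepsilon_1^2\varepsilon_2^2).
$$
The variables $\sqrt{2n}\,\varepsilon_i$ converge in law to two independent copies of $G$, which gives the second assertion.

Finally, if $\widehat P=P$, then $\lambda(H_\kappa)=\lambda(T_\kappa)$, and $\Lambda(P,\widehat Q)$ consists of the empirical frequencies of $Z$.
\end{proof}

Suppose that $D_H\le\sqrt{a+b\xi^2}$ holds with probability at least $1-e^{-\xi^2}$ for all laws, all $n$ and all $\xi$. Letting $\xi\to0$ in the first case gives $a\ge1$. Letting $\xi\to\infty$ in the second gives $b\ge1$, since $\erfc(x)\sim e^{-x^2}/(\sqrt\pi\,x)$. The same holds for $D_{A,H}$ conditionally on $Y$, which is the form in which \cite{BK} states its bound. For $D_A$, the first case shows that no radius below $\sqrt2$ is possible. Moreover, taking suprema over $P$, $Q$ and $n$,
$$
\erfc(x)\le\sup\bP(D_H\ge x)\le\frac{7.1}x\,e^{-x^2},\qquad e^{-x^2}\le\sup\bP(D_A\ge x)\le e^{-(x-4)_+^2}.
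$$

\subsection{The Sinc kernel.}

Now let $P$ and $Q$ be uniform on $(-1/2,1/2)$. Then $T_\kappa$ is the operator $\mathcal Q_m$ with kernel $\frac{\sin\pi m(x-y)}{\pi(x-y)}$. Its eigenvalues lie in $(0,1)$ and have sum $m$. We use the following known estimates. For each $0<\theta<1/2$ there is $c>0$ such that, for large $m$,
\begin{equation}\label{plunge}
\lambda_j(\mathcal Q_m)\ge1-e^{-cm}\ \text{ if } j<\lfloor(1-\theta)m\rfloor,\qquad\lambda_j(\mathcal Q_m)\le e^{-cm}\ \text{ if } j\ge(1+\theta)m .
\end{equation}
The first is the main theorem of Kulikov \cite{Kulikov}. The second follows from \cite[Theorem 1]{BK2}, applied with the index $\lceil(1+\theta)m\rceil$.

\begin{thm}\label{sinc}
Let $m\to\infty$, with $n\ge m$ and $\log n=o(m)$. Then $D_H\to1$ and $D_A\to\sqrt2$ in quadratic mean. In particular,
$$
\E\|\lambda(H_\kappa)-\lambda(\mathcal Q_m)\|_{\ell^2}^2\sim\frac{m^2}n,\qquad\E\|\lambda(A^*A)-\lambda(\mathcal Q_m)\|_{\ell^2}^2\sim\frac{2m^2}n .
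$$
\end{thm}

\begin{proof}
Here $\delta\le1/m$ and $\delta'\le2/m$. By Lemma \ref{variance}, $W$ and $W'$ tend to $1$ in $L^2$, and $D_H$, $D_A$ are bounded in $L^4$. Let $M$ be $S/n$ or $(S+S')/n$. It suffices to show that the non-negative defect
$$\mathcal E=\|M\|-\|\lambda(C+M)-\lambda(C)\|_{\ell^2}$$
satisfies $\sqrt n\,\E\mathcal E\to0$.

Fix $\theta$. Put $r=\lfloor(1-\theta)m\rfloor$ and $\ell=\lceil(1+\theta)m\rceil-r$, so that $\ell\le3\theta m$ for large $m$. Obtain $C'$ from $C$ by raising its first $r$ eigenvalues to $1/m$, keeping the next $\ell$, and replacing the others by $0$. By \eqref{plunge}, $\|C-C'\|^2\le e^{-cm}=o(1/n)$.

Let $\Gamma$ be the projection on the first $r$ eigenvectors of $C$. Put $F=\Gamma M\Gamma$, and let $f_1,\dots,f_r$ be its eigenvalues on the range of $\Gamma$. The spectrum of $C'+F$ consists of the numbers $1/m+f_i$, of $\ell$ other positive numbers, and of zeros. The numbers $1/m+f_i$ are non-negative, because $C+M\ge0$. So at least $r-\ell$ of them occur among the first $r$ terms of $\lambda(C'+F)$, where $\lambda(C')$ equals $1/m$. Applying the Cauchy--Schwarz inequality to the remaining ones, we get
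$$
\|\lambda(C'+F)-\lambda(C')\|_{\ell^2}\ge\|F\|-\big(\ell\Tr(F^4)\big)^{1/4}.
$$
Since $\Tr(F^4)\le\Tr(M^4)$, the Hoffman--Wielandt inequality now gives
$$
\mathcal E\le2\|M-F\|+2\|C-C'\|+\big(\ell\Tr(M^4)\big)^{1/4}.
$$

By orthogonality of the increments, and since $\E\widehat C=C$,
$$
\E\|M-F\|^2\le2\,\E\|(I-\Gamma)M\|^2\le\frac4n\Tr\big((I-\Gamma)C\big)=\frac{4\theta+o(1)}n .
$$
Next, we have $-I\le X_j\le I$, $\E X_j^2=C-C^2$ and $\Tr(X_1X_2X_1X_2)\le\Tr(X_1^2X_2^2)$. Expanding $S^4$ gives $\E\Tr(S^4)\le n+3n^2\delta$. In the same way $\E\Tr(S'^4)\le n+3n^2\delta'$. Both are at most $7n^2/m$. Therefore
$$
\limsup\sqrt n\,\E\mathcal E\le4\sqrt\theta+2(21\theta)^{1/4},
$$
and we let $\theta\to0$.
\end{proof}

The theorem covers all the regimes $m=n^\gamma$ with $0<\gamma\le1$.

\section{Numerical values.}

Table 1 compares the two bounds for $D_H$ at several failure probabilities $e^{-\xi^2}$. The last column is the factor by which the sample size needed to guarantee a given accuracy is multiplied. The same factor applies to $A^*A$.

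\begin{table}[h]
\centering
\begin{tabular}{cccc}\hline
$e^{-\xi^2}$&$1+\xi$&$\sqrt{1+\xi^2}$&$(1+\xi^2)/(1+\xi)^2$\\\hline
$10^{-1}$&$2.52$&$1.82$&$0.52$\\
$10^{-2}$&$3.15$&$2.37$&$0.57$\\
$10^{-3}$&$3.63$&$2.81$&$0.60$\\
$10^{-6}$&$4.72$&$3.85$&$0.67$\\\hline
\end{tabular}
\caption{The bound of \cite{BK} and the bound of Theorem \ref{main}.}
\end{table}

For example, suppose that one wants an $\ell^2$ error below $\sqrt m$ with probability $0.99$. The conditions given in \cite{BK} are $n/m\ge10$ for $H_\kappa$ and $n/m\ge20$ for $A^*A$. By Theorem \ref{main}, it is enough that $n/m\ge5.7$ and $n/m\ge11.3$, respectively.

\end{document}
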